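\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\FF}{\mathfrak F}
\newcommand{\EE}{\mathfrak E}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Regularity of vectorial minimizers of nonlocal convex integrals of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Sobolev regularity and partial H\"older regularity for local minimizers $u\colon\R^n\to\R^N$ of
$$
\iint F\Bigl(\frac{u(x)-u(y)}{|x-y|^s}\Bigr)\frac{\dd x\dd y}{|x-y|^n},\qquad 0<s<1,
$$
where $F$ is convex and of linear growth. No radial structure is required, and $F$ has to be elliptic only at the origin. Every local minimizer is locally in $W^{1,p}$ for $p<\frac{2n}{2n-s}$. It is H\"older continuous outside a closed $\mathcal H^{n-2}$--null set, which is empty when $n=2$. This covers $\mu$--elliptic integrands for every $\mu$. The existing theory treats scalar minimizers with $\mu<2$, and for gradient integrals Sobolev regularity fails when $\mu>3$.
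\end{abstract}

\section{Introduction and Statement of Results}

We prove interior regularity results for minimizers of the nonlocal convex integrals
\begin{equation}\label{func}
\FF(v,O)=\iint_{\R^{2n}\setminus(O^c\times O^c)}F(D^sv)\dd\nu ,
\end{equation}
where
$$
D^sv(x,y)=\frac{v(x)-v(y)}{|x-y|^s},\qquad \dd\nu=\frac{\dd x\dd y}{|x-y|^n}.
$$
Here $v\colon\R^n\to\R^N$ with $n\ge2$, $N\ge1$, the order $s\in(0,1)$ is fixed, and $O$ is an open subset of a given open set $\Omega\subset\R^n$. Our main interest is the vectorial case $N\ge2$, where no comparison principle is available.

The integrand $F\in C^2(\R^N)$ is convex and even, with $F(0)=0$. We assume that for some $L>0$ and all $\xi\in\R^N$
$$
|F'(\xi)|+\|F''(\xi)\|\le L,\qquad F''(\xi)[\xi,\xi]\le L|\xi| , \eqno{\rm (H1)}
$$
$$
F''(0)\ \mbox{ is positive definite.} \eqno{\rm (H2)}
$$
These hypotheses hold for every even integrand of linear growth with $F(0)=0$ that is $\mu$--elliptic in the usual sense,
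\begin{equation}\label{mu}
\lambda(1+|\xi|)^{-\mu}|\eta|^2\le F''(\xi)[\eta,\eta]\le\Lambda(1+|\xi|)^{-1}|\eta|^2 ,
\end{equation}
whatever the value of $\mu>1$. The standard example is $\sqrt{1+|\xi|^2}-1$, for which $\mu=3$. They also allow splitting integrands such as $\sum_i(\sqrt{1+\xi_i^2}-1)$, and integrands that are affine along rays outside a ball.

\begin{definition}
A map $u\in L^1_\loc(\R^n,\R^N)$ is a local $F$--minimizer in $\Omega$ if for every $O\Subset\Omega$ we have $\FF(u,O)<\infty$ and $\FF(u,O)\le\FF(v,O)$ for all measurable $v$ with $v=u$ a.e.\ outside $O$.
\end{definition}

The first regularity question for a problem of linear growth is whether minimizers can jump. For the gradient integrals $\int F(Dv)$ the answer depends on $\mu$. Bounded relaxed minimizers belong to $W^{1,1}$ when $\mu\le3$, by work of Bildhauer \cite{Bi} and Beck and Schmidt \cite{BS}. Gmeineder \cite{Gm} has shown that for each $\mu>3$ they can jump, already when $n=2$ and $N=1$.

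For \eqref{func} with the homogeneous integrand $F=|\cdot|$ and $N=1$, the level sets of minimizers are nonlocal minimal surfaces and jumps do occur; see \cite{BDLV}. The study of elliptic integrands of linear growth was begun by Diening, Gmeineder, Kassmann and Schleef \cite{DGKS}. They prove that scalar minimizers are locally bounded and, if $1<\mu<2$, that they are $C^{0,\gamma}$ for all $\gamma<\min\{2s,1\}$. Their argument bounds $F''(D^su)$ from below by a multiple of $|x-y|^{\mu s}$, which leaves a linearized operator of order $(2-\mu)s$. It therefore stops at $\mu=2$, a value they identify as the natural threshold of the theory, and it does not reach $\sqrt{1+\xi^2}-1$. To our knowledge, weak differentiability and partial regularity of minimizers were open for $\mu\ge2$, and in the vectorial case for every $\mu$. For systems of superlinear growth we refer to \cite{DKLN} for higher differentiability and to \cite{DMN} for partial regularity.

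Our first result shows that there is no ellipticity threshold for Sobolev regularity.

\begin{theorem}\label{th1}
Let $F$ satisfy {\rm(H1)}, {\rm(H2)} and let $u$ be a local $F$--minimizer in $\Omega$. Then
$$
u\in W^{1,p}_\loc(\Omega,\R^N)\quad\mbox{ for all }\quad 1\le p<\frac{2n}{2n-s}.
$$
If $u$ is locally bounded in $\Omega$, then $u\in W^{1,2}_\loc(\Omega,\R^N)$.
\end{theorem}

When $N=1$, local boundedness is automatic by \cite[Theorem 1.1]{DGKS}.

The proof makes no attempt to control the degeneracy of $F''$ at infinity. Minimality gives a bound for the derivative of $D^su$ along translations, and we keep only the part where $|D^su|$ is small. For a smooth map, $|D^su|$ passes through this range at distances with $|Du||x-y|^{1-s}\approx1$. Formally, this part alone controls $|D^2u|^2/(1+|Du|^2)$, which is the quantity associated with $\mu=2$ for gradient integrals. This agrees with the observation in \cite{DGKS} that the limit of the functionals as $s\nearrow1$ is $\min\{2,\mu\}$--elliptic. The one--dimensional Lemma \ref{line} turns this formal picture into an estimate for maps with no a priori smoothness. The same lemma leads to our second result.

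\begin{theorem}\label{th2}
Let $F$ satisfy {\rm(H1)}, {\rm(H2)} and let $u$ be a local $F$--minimizer in $\Omega$. There is a relatively closed set $\Sigma\subset\Omega$ with $\mathcal H^{n-2}(\Sigma)=0$ such that
$$
u\in C^{0,\gamma}_\loc(\Omega\setminus\Sigma,\R^N)\ \mbox{ for all }\gamma<\min\{2s,1\},\qquad
Du\in W^{s,2}_\loc(\Omega\setminus\Sigma,\R^{N\times n}).
$$
If $n=2$, then $\Sigma=\emptyset$.
\end{theorem}

Thus in the plane the H\"older exponent of \cite{DGKS} is attained for systems and for every $\mu$. Our theorems do not contain those of \cite{DGKS}. For $N=1$ and $\mu<2$ that paper gives everywhere regularity in all dimensions, allows measurable translation invariant kernels, and needs no upper bound on $F''$ at infinity. We make no claim that the exponents in Theorem \ref{th1} are optimal, or that $\Sigma$ can be nonempty.

Hypothesis (H2) cannot be dropped. If $F$ vanishes near the origin, then every map with small $C^{0,s}(\R^n)$ seminorm has zero energy, and such a map need not be weakly differentiable.

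\section{Preliminaries}

The letter $c$ denotes a positive constant that may change from line to line. It depends on $n,N,s,F$ and on exponents fixed in the statement at hand. We write $B_r=B_r(0)$, and $(u)_{x_0,\rho}$ for the mean of $u$ over $B_\rho(x_0)$. We also put
$$
D^s_zu(x)=\frac{u(x+z)-u(x)}{|z|^s},\qquad \EE(v,O)=\iint_{O\times O}F(D^sv)\dd\nu,
$$
and $V(\xi)=\min\{|\xi|,|\xi|^2\}$. Convexity, (H1) and (H2) give
\begin{equation}\label{basic}
c^{-1}V(\xi)\le F(\xi)\le F'(\xi)\cdot\xi\le cV(\xi),\quad |F'(\xi)|\le c\min\{1,|\xi|\},\quad F''(\xi)[\xi,\xi]\le cV(\xi).
\end{equation}
For $a,b,\lambda\ge0$ and $0<\delta\le1$ we have $V(\lambda a)\le\max\{\lambda,\lambda^2\}V(a)$, $V(a+b)\le4V(a)+4V(b)$ and
\begin{equation}\label{young}
\min\{1,a\}\,b\le\delta V(a)+\delta^{-1}V(b).
\end{equation}

Replacing $F$ by $F(\lambda\,\cdot)$ and $u$ by $u/\lambda$ with $\lambda$ small, we assume from now on that
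\begin{equation}\label{ell}
F''(\xi)[\eta,\eta]\ge c^{-1}|\eta|^2\quad\mbox{ for }|\xi|\le10 .
\end{equation}
If $u$ is a local $F$--minimizer, then so is $x\mapsto\rho^{-s}(u(x_0+\rho x)-b)$, $b\in\R^N$, in the rescaled domain. We use this invariance to work on balls of fixed size.

By \eqref{basic}, \eqref{young} and dominated convergence, a local $F$--minimizer satisfies the Euler--Lagrange system
\begin{equation}\label{EL}
\iint_{\R^{2n}}F'(D^su)\cdot D^s\psi\dd\nu=0
\end{equation}
for all $\psi\in L^1(\R^n,\R^N)$ with compact support in $\Omega$ and $\EE(\psi,\R^n)<\infty$. We may take $\psi=\eta\,G(u)$, with $\eta\in C_c^\infty(\Omega)$ and $G$ Lipschitz.

We shall use the fractional Sobolev embedding \cite{DPV} in the following form. For $0<t<s$ and $B=B_1$ or $B=B_{1/2}$,
\begin{equation}\label{sob}
\|v\|_{L^{n/(n-t)}(B)}\le c\|v\|_{L^1(B)}+c\iint_{B\times B}|D^sv|\,|x-y|^{s-t}\dd\nu .
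\end{equation}
Since $|\xi|\le cF(\xi)+1$, the last integral is at most $c\,\EE(v,B)+c$.

Next, for $r\le2$ and $0<\sigma\le1$,
\begin{equation}\label{poin}
\int_{B_r}V(v)\le c\sigma^s\EE(v,B_{r+\sigma})+c\sigma^{-2n}V\bigl(\|v\|_{L^1(B_{r+\sigma})}\bigr).
\end{equation}
Indeed, Jensen's inequality for $F$ gives
$$
V\bigl(v(x)-(v)_{x,\sigma}\bigr)\le c\sigma^s\int_{B_\sigma(x)}F(D^sv)\frac{\dd y}{|x-y|^n},
$$
while $|(v)_{x,\sigma}|\le c\sigma^{-n}\|v\|_{L^1(B_{r+\sigma})}$.

\begin{lemma}\label{cacc}
Let $u$ be a local $F$--minimizer in a neighbourhood of $\overline B_2$, and put
\begin{equation}\label{eps}
\varepsilon=\int_{B_2}|u|+\int_{\R^n\setminus B_2}\min\Bigl\{1,\frac{|u(y)|}{|y|^s}\Bigr\}\frac{\dd y}{|y|^{n+s}} .
\end{equation}
Then $\EE(u,B_{3/2})+\int_{B_1}V(u)\le cV(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $3/2\le r<R\le2$, $d=(R-r)/3$ and $B'=B_{r+2d}$. Test \eqref{EL} with $\eta u$, where $1_{B_r}\le\eta\le1_{B_{r+d}}$ and $|D\eta|\le2/d$. For $x,y\in B'$ we have $D^s(\eta u)=\eta(x)D^su+u(y)D^s\eta$, so \eqref{basic} and \eqref{young} yield
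$$
F'(D^su)\cdot D^s(\eta u)\ge\eta(x)F(D^su)-\tfrac14F(D^su)-cd^{-2}|x-y|^{1-s}V(u(y)).
$$
If $x\in B_{r+d}$ and $y\notin B'$, then $|x-y|\ge d(1+|y|)/c$. Hence
$$
\int_{\R^n\setminus B'}\frac{|F'(D^su)|}{|x-y|^{n+s}}\dd y\le cd^{-n-2}\bigl(\min\{1,|u(x)|\}+\min\{1,\varepsilon\}\bigr).
$$
It follows that
$$
\EE(u,B_r)\le\tfrac14\EE(u,B_R)+cd^{-n-2}\Bigl(\int_{B'}V(u)+V(\varepsilon)\Bigr).
$$
Apply \eqref{poin} with $\sigma\le d$ a small multiple of $d^{(n+2)/s}$. For some $\beta=\beta(n,s)$ we obtain
$$
\EE(u,B_r)\le\tfrac12\EE(u,B_R)+cd^{-\beta}V(\varepsilon).
$$
The iteration lemma \cite[Lemma 6.1]{Gi} gives $\EE(u,B_{3/2})\le cV(\varepsilon)$. The remaining term is bounded by \eqref{poin} with $\sigma=1/2$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

In this section $u$ is a local $F$--minimizer in a neighbourhood of $\overline B_8$. To isolate the elliptic range of $F$ we introduce the Lipschitz map
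$$
\chi\colon\R^N\to\R\times\R^N,\qquad\chi(\xi)=(5-|\xi|)_+\,(1,\xi).
$$
On $\{|\xi|\le4\}$ the first component of $\chi$ is at least $1$, so there $\xi$ is a Lipschitz function of $\chi(\xi)$.

We begin with the only second order information that minimality has to supply. The comparison with two opposite domain variations is the device used for nonlocal minimal surfaces by Savin and Valdinoci \cite{SV} and by Cinti, Serra and Valdinoci \cite{CSV}.

\begin{proposition}\label{second}
For a.e.\ $z\in B_1$ we have $\chi(D^s_zu)\in W^{1,2}(B_4)$, and
$$
\int_{B_1}\int_{B_4}\bigl|D[\chi(D^s_zu)]\bigr|^2\dd x\,\frac{\dd z}{|z|^n}\le c\,\FF(u,B_7).
$$
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(B_7)$ with $\eta=1$ on $B_6$. For small $h\in\R^n$ the map $\Phi_h(x)=x+\eta(x)h$ is a diffeomorphism of $\R^n$ that equals the identity outside $B_7$. Put $u_h=u\circ\Phi_h^{-1}$. A change of variables gives
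$$
\FF(u_h,B_7)=\iint_{\R^{2n}\setminus(B_7^c\times B_7^c)}F(\lambda_h^{-s}D^su)\,\lambda_h^{-n}J_h(x)J_h(y)\dd\nu ,
$$
where $J_h=1+h\cdot D\eta$ and
$$
\lambda_h=\Bigl|\frac{x-y}{|x-y|}+\frac{\eta(x)-\eta(y)}{|x-y|}h\Bigr|\in[\tfrac12,2].
$$
The first and second derivatives of $\lambda_h$ and $J_h$ with respect to $h$ are bounded uniformly in $x,y$. By \eqref{basic}, the second derivatives in $h$ of the integrand are therefore bounded by $cF(D^su)$. Writing $\FF$ for $\FF(\cdot,B_7)$, we get
$$
\FF(u_h)+\FF(u_{-h})-2\FF(u)\le c|h|^2\FF(u).
$$
By minimality, $\FF(u_{-h})\ge\FF(u)$ and $\FF(\frac12(u+u_h))\ge\FF(u)$. Thus
\begin{equation}\label{mid}
\FF(u)+\FF(u_h)-2\FF\bigl(\tfrac12(u+u_h)\bigr)\le c|h|^2\FF(u).
\end{equation}

The integrand on the left is $M(D^su,D^su_h)$, where
\begin{align*}
M(a,b)&=F(a)+F(b)-2F\bigl(\tfrac{a+b}2\bigr)\\
&=\int_0^1\min\{t,1-t\}\,F''(a+t(b-a))[b-a,b-a]\dd t\ge0 .
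\end{align*}
If $|a|\le5$, restrict the integral to $t\le\min\{1/2,5/|b-a|\}$ and use \eqref{ell}. This gives $M(a,b)\ge c^{-1}\min\{1,|a-b|^2\}$. As $M$ is symmetric and $\chi$ is Lipschitz and supported in $\{|\xi|\le5\}$, we have
$$
|\chi(a)-\chi(b)|^2\le cM(a,b)\quad\mbox{ for all }a,b\in\R^N.
$$
Since $u_h(x)=u(x-h)$ on $B_5$, inequality \eqref{mid} implies
$$
\int_{B_1}\int_{B_4}\bigl|\chi(D^s_zu(x-h))-\chi(D^s_zu(x))\bigr|^2\dd x\,\frac{\dd z}{|z|^n}\le c|h|^2\FF(u).
$$
Divide by $|h|^2$ and let $h\to0$ along the coordinate axes. Fatou's lemma and the difference quotient criterion conclude the proof.
\end{proof}

Proposition \ref{second} says nothing where $|D^su|$ is large. The next lemma shows that along lines this is no loss. It replaces the integration by parts that converts weighted second order bounds into gradient bounds for gradient integrals \cite{Bi}. We call a number $r$ dyadic if $r=2^{-j}$ for an integer $j\ge0$.

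\begin{lemma}\label{line}
There is $\theta_0>0$ with the following property. Let $I=(0,\ell)$, $\ell\le1$, and $v\in L^1(I,\R^N)$. For dyadic $r\le\ell/2$ put
$$
\xi_r(t)=\frac{v(t+r)-v(t)}{r^s},\qquad t\in I_r=(0,\ell-r).
$$
Assume that $\int_{I_r}V(\xi_r)\to0$ as $r\to0$, that $\chi(\xi_r)\in W^{1,2}(I_r)$ for each $r$, and that
$$
\theta:=\ell\sum_r\int_{I_r}|\chi(\xi_r)'|^2\le\theta_0 .
$$
Then $v\in W^{1,2}(I,\R^N)$, and with $Y=\fint_I|v|+\ell^s$ there is $a\in\R^N$ such that
\begin{equation}\label{affine}
\ell|a|\le cY,\qquad\ell\Bigl(\fint_I|v'-a|^2\Bigr)^{1/2}\le c\sqrt\theta\,Y .
\end{equation}
\end{lemma}

\begin{proof}
Passing to $\ell^{-s}v(\ell\,\cdot)$, we may assume that $\ell=1$ and that $r$ runs through a sequence $2^{-j}r_0$, $j\ge0$, with $r_0\in(1/4,1/2]$. We take $\theta_0\le1$.

Call $r$ \emph{good} if $|\xi_r|\le4$ a.e.\ on $I_r$. The function $(5-|\xi_r|)_+$ has oscillation at most $\sqrt\theta\le1$. Hence $r$ is good as soon as $|\xi_r|\le3$ on a set of positive measure. In particular, all sufficiently small $r$ are good. Let $R$ be the largest member of the sequence such that all $r\le R$ are good.

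For $r\le R$ we have $\xi_r\in W^{1,2}(I_r)$ and $\|\xi_r'\|_{L^2}\le c\sqrt\theta$. Let $q_r=r^{s-1}\xi_r$ be the ordinary difference quotient of $v$. We use its continuous representative and extend it to $I$ by the constant $q_r(1-r)$. For $r\le R/2$ and $t\in I_{2r}$ we have $q_{2r}(t)=\frac12(q_r(t)+q_r(t+r))$. Therefore, for every $t\in I$,
$$
|q_{2r}(t)-q_r(t)|\le\int_{I_r\cap(t-2r,t+2r)}|q_r'| ,
$$
and so $\|q_{2r}-q_r\|_{L^2(I)}\le cr^s\sqrt\theta$. Thus $q_r$ converges in $L^2(I)$ as $r\to0$. Since $q_r\to v'$ in distributions, $v\in W^{1,2}(I)$ and
$$
\|v'-q_R\|_{L^2(I)}\le c\sqrt\theta,\qquad\operatorname{osc}_Iq_R\le c\sqrt\theta\,R^{s-1}.
$$

If $R=r_0$, let $a$ be any value of $q_R$; in this case $R^{s-1}\le4$. Otherwise $2R$ is not good, so $|\xi_{2R}|>3$ a.e. Because $\xi_{2R}(t)=2^{-s}(\xi_R(t)+\xi_R(t+R))$, there is a point $t_0$ with $|\xi_R(t_0)|\ge1$. We then put $a=q_R(t_0)$, so that $R^{s-1}\le|a|$. In both cases
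$$
\|v'-a\|_{L^2(I)}\le c\sqrt\theta\,(1+|a|).
$$
Hence $v$ is uniformly within $c\sqrt\theta(1+|a|)$ of an affine map with slope $a$, which implies $|a|\le4\int_I|v|+c\sqrt\theta(1+|a|)$. For small $\theta_0$ we get $|a|\le cY$, and \eqref{affine} follows.
\end{proof}

Let $\mathcal A=\{1/2<|z|\le1\}$. For $z\in\mathcal A$ define
$$
m_z=\sum_{r\ \mathrm{dyadic}}\bigl|D[\chi(D^s_{rz}u)]\bigr|^2 .
$$
We call $z$ \emph{admissible} if $\chi(D^s_{rz}u)\in W^{1,2}(B_4)$ for all dyadic $r$, $m_z\in L^1(B_4)$, and $\sum_r\int_{B_4}V(D^s_{rz}u)<\infty$. By Proposition \ref{second} and the finiteness of the energy, a.e.\ $z\in\mathcal A$ is admissible and
\begin{equation}\label{mz}
\int_{\mathcal A}\int_{B_4}m_z\dd x\dd z<\infty .
\end{equation}

Let $z$ be admissible and $b\in\R^N$. On a.e.\ line $t\mapsto x'+tz$, the map $v(t)=|z|^{-s}(u(x'+tz)-b)$ has $\xi_r(t)=D^s_{rz}u(x'+tz)$. By Fubini's theorem it satisfies the qualitative assumptions of Lemma \ref{line} on every interval $I$ of length $\ell\le1$ whose image lies in $B_4$, and
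\begin{equation}\label{theta}
\theta\le\ell\int_Im_z(x'+tz)\dd t .
\end{equation}

\begin{lemma}\label{interp}
{\rm(i)} If $u\in L^q(B_4,\R^N)$ with $2\le q\le\infty$, then $u\in W^{1,p}(B_1,\R^N)$, where $\frac1p=\frac12+\frac1q$.

{\rm(ii)} The function
$$
S(x)=\int_{B_1}\min\{1,|D^s_zu(x)|^2\}\frac{\dd z}{|z|^n}
$$
belongs to $L^k(B_1)$ for every $k<\infty$.
\end{lemma}

\begin{proof}
Fix an admissible $z$ and a line as above, with $b=0$, $x'\perp z$ and $|x'|<1$. Write $m(t)=m_z(x'+tz)$. The part of the line inside $B_1$ has $|t|<2$, and the part with $-2<t<3$ lies in $B_4$.

By \eqref{theta}, Lemma \ref{line} applies on all sufficiently short intervals, so $v\in W^{1,2}(-2,3)$. Starting at $t=-2$, choose consecutive intervals $I$, each having the largest length $\ell\le1$ for which $\ell\int_Im\le\theta_0$. Stop as soon as $(-2,2)$ is covered. This gives a finite family of intervals in $(-2,3)$. For each of them either $\ell=1$ or $\ell\int_Im=\theta_0$, and hence
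\begin{equation}\label{length}
\ell^{-2}\le c\fint_I(1+m).
\end{equation}
Together with \eqref{affine} this yields
\begin{equation}\label{key}
\Bigl(\fint_I|v'|^2\Bigr)^{1/2}\le c\fint_I(1+|v|)\,\Bigl(\fint_I(1+m)\Bigr)^{1/2}.
\end{equation}
Let $1\le q<\infty$ and $\frac1p=\frac12+\frac1q$. Raise \eqref{key} to the power $p$, multiply by $\ell$ and sum. The inequalities of Young and Jensen give
\begin{equation}\label{sum}
\sum_I\ell\Bigl(\fint_I|v'|^2\Bigr)^{p/2}\le c\int_{-2}^3\bigl(1+|v|^q+m\bigr).
\end{equation}
For $q=\infty$ and $p=2$ the sum is at most $c(1+\|v\|_{L^\infty(-2,3)})^2\int_{-2}^3(1+m)$.

(i) The left--hand side of \eqref{sum} dominates $\int_{-2}^2|v'|^p$. Integrate over $x'$. Since $u$ is absolutely continuous on a.e.\ line, its distributional derivative in the direction $z$ belongs to $L^p(B_1)$. It remains to choose $n$ linearly independent admissible vectors.

(ii) Let $r$ be dyadic and $\kappa=2(1-s)/3$. By \eqref{length}, the number of intervals is at most $c\int_{-2}^3(1+m)$. So the set of $t\in(-2,2)$ for which $(t,t+r)$ lies in none of them has measure at most $cr\int_{-2}^3(1+m)$. For each $I$, H\"older's inequality gives
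$$
\int_{\{t:\,(t,t+r)\subset I\}}|\xi_r|^{2/3}\le\ell^{2/3}\Bigl(r^{2-2s}\int_I|v'|^2\Bigr)^{1/3}=r^\kappa\,\ell\Bigl(\fint_I|v'|^2\Bigr)^{1/3}.
$$
Use $\min\{1,|\xi|^2\}\le|\xi|^{2/3}$ and \eqref{sum} with $q=1$, $p=2/3$, and integrate over $x'$. We find
$$
\int_{B_1}\min\{1,|D^s_{rz}u|^2\}\dd x\le cr^\kappa\int_{B_4}(1+|u|+m_z).
$$
Multiply by $r^{-\kappa/2}$, sum over $r$ and integrate over $z\in\mathcal A$. By \eqref{mz},
$$
\int_{B_1}\int_{B_1}\min\{1,|D^s_zu(x)|^2\}\,|z|^{-\kappa/2}\frac{\dd z}{|z|^n}\dd x<\infty .
$$
By H\"older's inequality, $S(x)^k$ is bounded by a constant multiple of the inner integral.
\end{proof}

To apply Lemma \ref{interp}(i) we must know that $u\in L^2_\loc$, which does not follow from the energy bound. We obtain it by a Moser type argument. Without radial structure the natural test maps work only for exponents $a<1$, but this is enough.

\begin{lemma}\label{moser}
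If $0\le a<1$ and $u\in L^{1+a}(B_1,\R^N)$, then $u\in L^q(B_{1/2},\R^N)$ for all $q<(1+a)\frac n{n-s}$.
\end{lemma}

\begin{proof}
The recession function $\|\xi\|=\lim_{t\to\infty}F(t\xi)/t$ is a norm on $\R^N$, and the convergence is uniform on the unit sphere. Convexity gives $F'(\xi)\cdot w\le\|w\|$. Together with \eqref{basic} this shows that
$$
|F'(\xi)\cdot w|\le\min\{1,c|\xi|\}\,\|w\|\quad\mbox{ for all }\xi,w\in\R^N.
$$
For $k>1$ put $\omega(w)=\min\{1+\|w\|,k\}^a$ and $G(w)=\omega(w)w$. The map $G$ is Lipschitz. If $\|w_1\|\ge\|w_2\|$, concavity of $t\mapsto\min\{1+t,k\}^a$ gives
$$
\bigl(\omega(w_1)-\omega(w_2)\bigr)\|w_2\|\le a\,\omega(w_1)\|w_1-w_2\| .
$$
With $\xi=D^su(x,y)$ and $\bar\omega=\max\{\omega(u(x)),\omega(u(y))\}$ we therefore have
\begin{equation}\label{G}
\|D^sG(u)-\bar\omega\,\xi\|\le a\,\bar\omega\|\xi\| .
\end{equation}
Choose $T$ so that $F(\xi)\ge\frac{1+a}2\|\xi\|$ for $|\xi|>T$. Then \eqref{G} and $F'(\xi)\cdot\xi\ge F(\xi)\ge0$ imply
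$$
F'(\xi)\cdot D^sG(u)\ge\tfrac{1-a}2\,\bar\omega\|\xi\|1_{\{|\xi|>T\}}-c\,\bar\omega\min\{1,|\xi|^2\}.
$$

Test \eqref{EL} with $\eta G(u)$, where $1_{B_{1/2}}\le\eta\le1_{B_{3/4}}$. As $F'$ is bounded, the term containing $D^s\eta$ and the pairs outside $B_1\times B_1$ contribute at most $c\int_{B_1}|G(u)|$. Hence
$$
\iint_{B_{1/2}\times B_{1/2}}\bar\omega|\xi|1_{\{|\xi|>T\}}\dd\nu\le c\int_{B_1}(1+|u|)^a(1+S)+c\int_{B_1}(1+|u|)^{1+a}.
$$
The right--hand side is independent of $k$, and it is finite by Lemma \ref{interp}(ii). By \eqref{G},
$$
|D^sG(u)|\le c\,\bar\omega\bigl(|\xi|1_{\{|\xi|>T\}}+T\bigr).
$$
So \eqref{sob} bounds $G(u)$ in $L^{n/(n-t)}(B_{1/2})$ uniformly in $k$, for each $t<s$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By scaling, Lemmas \ref{interp} and \ref{moser} apply near every point of $\Omega$. Starting from $a=0$ and applying Lemma \ref{moser} finitely many times, we get $u\in L^q_\loc(\Omega,\R^N)$ for each $q<\frac{2n}{n-s}$. Lemma \ref{interp}(i) then gives $u\in W^{1,p}_\loc$ whenever $\frac1p>\frac12+\frac{n-s}{2n}$ and $p\ge1$, that is, for $1\le p<\frac{2n}{2n-s}$. The last assertion of the theorem is the case $q=\infty$ of Lemma \ref{interp}(i).
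\end{proof}

\section{Proof of Theorem \ref{th2}}

For a local $F$--minimizer $u$ in $\Omega$ and $B_\rho(x_0)\Subset\Omega$ we introduce the scale invariant quantities
\begin{align*}
X(x_0,\rho)&=\rho^{-s}\fint_{B_\rho(x_0)}|u-(u)_{x_0,\rho}| ,\\
T(x_0,\rho)&=\rho^s\int_{\R^n\setminus B_\rho(x_0)}\min\Bigl\{1,\frac{|u(y)-(u)_{x_0,\rho}|}{|y-x_0|^s}\Bigr\}\frac{\dd y}{|y-x_0|^{n+s}} ,
\end{align*}
and the excess $E=X+T$. Note that $T\le c$. The singular set will be
$$
\Sigma=\Bigl\{x_0\in\Omega:\ \limsup_{\rho\to0}X(x_0,\rho)>0\Bigr\}.
$$
We first estimate its size, and then show that $u$ is regular near every other point.

\begin{proposition}\label{size}
We have $\mathcal H^{n-2}(\Sigma)=0$, and $\Sigma=\emptyset$ if $n=2$.
\end{proposition}

\begin{proof}
By scaling and a countable covering, it suffices to consider $\Sigma\cap B_1$ in the setting of Section 3. Fix linearly independent admissible vectors $z_1,\dots,z_n$. The constants in this proof may depend on them. Let $m=\sum_im_{z_i}\in L^1(B_4)$. For all $x_0\in B_1$ outside an $\mathcal H^{n-2}$--null set,
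\begin{equation}\label{density}
\Theta(\rho):=\rho^{2-n}\int_{B_{n\rho}(x_0)}m\to0\quad\mbox{ as }\rho\to0 ;
\end{equation}
see \cite[\S2.4.3]{EG}. If $n=2$, then \eqref{density} holds at every point. We fix such an $x_0$, write $X(\rho)=X(x_0,\rho)$, and show that $X(\rho)\to0$.

For small $\rho$ define, on the cube $Q=(-\frac12,\frac12)^n$,
$$
w(t)=\rho^{-s}\Bigl(u\bigl(x_0+\rho\textstyle\sum_it_iz_i\bigr)-(u)_{x_0,2n\rho}\Bigr).
$$
Let $q=n/(n-s/2)$ and $Z=1+X(2n\rho)$. Lemma \ref{cacc} and \eqref{sob}, rescaled to $B_{2n\rho}(x_0)$, give
$$
\|w\|_{L^1(Q)}\le cX(2n\rho),\qquad\|w\|_{L^q(Q)}\le cZ .
$$
Let $\Pi_i$ be the operator which, on each segment of $Q$ parallel to the $i$-th axis, is the $L^2$--projection onto affine maps. It is bounded on $L^1$ of each segment.

By \eqref{theta}, the mean of $\theta$ over these segments is at most $c\Theta(\rho)$. Those with $\theta>\Theta(\rho)^{1/2}$ therefore fill a subset of $Q$ of measure at most $c\Theta(\rho)^{1/2}$, and on this subset we use the $L^q$ bound. On the remaining segments Lemma \ref{line} applies when $\rho$ is small. There \eqref{affine} bounds the $L^1$ distance of $w$ from the affine maps by $c\Theta(\rho)^{1/4}(1+\int|w|)$, the integral being taken over the segment. Altogether,
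$$
\|w-\Pi_iw\|_{L^1(Q)}\le o(1)Z\quad\mbox{ as }\rho\to0 .
$$
The map $w_0=\Pi_1\cdots\Pi_nw$ is a polynomial of degree at most one in each variable. By telescoping, $\|w-w_0\|_{L^1(Q)}\le o(1)Z$. Moreover $\|Dw_0\|_{L^\infty(Q)}\le c\|w\|_{L^1(Q)}$. For all small $\tau>0$ it follows that
$$
X(\tau\rho)\le c\tau^{1-s}X(2n\rho)+\tau^{-n-s}o(1)\bigl(1+X(2n\rho)\bigr).
$$
Fix $\tau$ with $c\tau^{1-s}\le1/4$. Then $X(\tau\rho)\le\frac12X(2n\rho)+o(1)$ as $\rho\to0$. Since $X$ is continuous for $\rho>0$, iteration gives $X(\rho)\to0$.
\end{proof}

The second step is a linearization at $\xi=0$. Compare \cite{DMN}, where nonlocal systems of quadratic growth are linearized. Here the growth is linear, and we work in $L^1$.

\begin{proposition}\label{decay}
For each $\gamma\in(s,\min\{2s,1\})$ there are $\tau\in(0,1/8)$ and $\varepsilon_0>0$ such that, for all $B_\rho(x_0)\Subset\Omega$,
$$
E(x_0,\rho)\le\varepsilon_0\quad\Longrightarrow\quad E(x_0,\tau\rho)\le\tau^{\gamma-s}E(x_0,\rho).
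$$
\end{proposition}

\begin{proof}
Fix $\beta\in(\gamma,\min\{2s,1\})$. We may assume $x_0=0$, $\rho=2$ and $(u)_{0,2}=0$. The number $\varepsilon$ in \eqref{eps} is then comparable to $E(0,2)$, and we may assume $0<\varepsilon\le1$. By Lemma \ref{cacc},
\begin{equation}\label{quad}
\EE(u,B_1)+\int_{B_1}V(u)\le c\varepsilon^2 .
\end{equation}
Put $A=F''(0)$. As $F''$ is bounded and continuous, for each $\delta>0$ there is $c_\delta$ such that, for all $a,b\in\R^N$,
\begin{equation}\label{lin}
|F'(a+b)-F'(b)-Aa|\le\delta|a|+c_\delta\bigl(V(a)+|a|\min\{1,|b|\}\bigr).
\end{equation}

Let $U=u1_{B_1}$ and $\psi\in C_c^\infty(B_{1/2},\R^N)$, and put
$$
\mathcal L\psi(x)=2\,\mathrm{p.v.}\!\int_{\R^n}\frac{\psi(x)-\psi(y)}{|x-y|^{n+2s}}\dd y .
$$
Then $\int AU\cdot\mathcal L\psi=\iint AD^sU\cdot D^s\psi\dd\nu$. For $x\in B_{1/2}$ and $y\notin B_1$ write $a=u(x)/|x-y|^s$ and $b=-u(y)/|x-y|^s$. Define
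$$
f(x)=-2\,1_{B_{1/2}}(x)\int_{\R^n\setminus B_1}\frac{F'(b)}{|x-y|^{n+s}}\dd y ,
$$
so that $\|f\|_\infty\le c\varepsilon$. Subtracting \eqref{EL}, we obtain
\begin{align*}
\int\bigl(AU\cdot\mathcal L\psi-f\cdot\psi\bigr)
&=\iint_{B_1\times B_1}\bigl(AD^su-F'(D^su)\bigr)\cdot D^s\psi\dd\nu\\
&\quad+2\int_{B_{1/2}}\int_{\R^n\setminus B_1}\frac{Aa+F'(b)-F'(a+b)}{|x-y|^{n+s}}\cdot\psi(x)\dd y\dd x .
\end{align*}
In the first integral we use \eqref{lin} with $b=0$, together with
$$
|D^s\psi|\le\|\psi\|_{C^{0,\beta}}|x-y|^{\beta-s},\qquad|\xi|\le\varepsilon+V(\xi)/\varepsilon .
$$
In the second we use \eqref{lin} and the definition of $\varepsilon$. In view of \eqref{quad}, this gives
\begin{equation}\label{almost}
\Bigl|\int\bigl(AU\cdot\mathcal L\psi-f\cdot\psi\bigr)\Bigr|\le(c\delta\varepsilon+c_\delta\varepsilon^2)\|\psi\|_{C^{0,\beta}} .
\end{equation}

The operator $\mathcal L$ is a multiple of $(-\Delta)^s$. Since $n>2s$, it has a fundamental solution $K(x)=c|x|^{2s-n}$. Let $\Gamma=\zeta K$, where $\zeta\in C_c^\infty(B_{1/4})$ is radial and equals $1$ near the origin. Then $\mathcal L\Gamma=\delta_0-P$, where $P=\mathcal L((1-\zeta)K)$ is even, bounded and Lipschitz. As $\beta<\min\{2s,1\}$, we have $\|\Gamma(\cdot+h)-\Gamma\|_{L^1}\le c|h|^\beta$, and hence
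$$
\|\Gamma*g\|_{C^{0,\beta}}\le c\|g\|_\infty .
$$
Insert $\psi=\Gamma*g$ in \eqref{almost}, with $g\in C_c^\infty(B_{1/4},\R^N)$ arbitrary. For $H=P*U+A^{-1}\Gamma*f$ we conclude that
$$
\|u-H\|_{L^1(B_{1/4})}\le c\delta\varepsilon+c_\delta\varepsilon^2,\qquad\|H\|_{C^{0,\beta}}\le c\varepsilon .
$$

Given $\tau\in(0,1/8)$, choose first $\delta$ and then $\varepsilon_0$ so small that the first norm is at most $\tau^{n+\beta}\varepsilon$. Then $|(u)_{0,2\tau}-H(0)|\le c\tau^\beta\varepsilon$, and
$$
\fint_{B_t}|u-(u)_{0,2\tau}|\le ct^\beta\varepsilon\quad\mbox{ for }2\tau\le t\le1/4 ,
$$
with $c$ independent of $\tau$. In particular $X(0,2\tau)\le c\tau^{\beta-s}\varepsilon$.

To estimate the tail, split $B_{1/4}\setminus B_{2\tau}$ into dyadic annuli and use the last display. Outside $B_{1/4}$ use \eqref{eps} and $|(u)_{0,2\tau}|\le c\varepsilon$. Since $\beta<2s$,
$$
T(0,2\tau)\le c\tau^s(\tau^{\beta-2s}+1)\varepsilon\le c\tau^{\beta-s}\varepsilon .
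$$
Thus $E(0,2\tau)\le c\tau^{\beta-s}E(0,2)$. It remains to fix $\tau$ with $c\tau^{\beta-\gamma}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $x_0\in\Omega\setminus\Sigma$ and $\delta>0$. Choose $t_0$ so that $X(x_0,t)\le\delta$ for $t\le t_0$. Comparing the means over dyadic balls gives
$$
\fint_{B_t(x_0)}|u-(u)_{x_0,\rho}|\le c\delta t^s\quad\mbox{ for }\rho\le t\le t_0 ,
$$
and therefore $T(x_0,\rho)\le c\delta+c(\rho/t_0)^s$. Consequently $E(x_0,\rho)\to0$ as $\rho\to0$.

Fix $\gamma\in(s,\min\{2s,1\})$ and then $\rho$ with $E(x_0,\rho)<\varepsilon_0$. The excess is continuous in the centre, so $E(x,\rho)<\varepsilon_0$ for all $x$ near $x_0$. Iterating Proposition \ref{decay}, we obtain $X(x,r)\le c(r/\rho)^{\gamma-s}$ for these $x$ and all $r\le\rho$. By Campanato's criterion \cite[Theorem 2.9]{Gi}, $u$ is $C^{0,\gamma}$ near $x_0$. The same bound shows that a neighbourhood of $x_0$ is disjoint from $\Sigma$, so $\Sigma$ is relatively closed. Its size was estimated in Proposition \ref{size}.

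Finally, $u$ is locally bounded in $\Omega\setminus\Sigma$, so $u\in W^{1,2}_\loc(\Omega\setminus\Sigma,\R^N)$ by Theorem \ref{th1}. Since $\gamma>s$, after rescaling a small ball around $x_0$ to $B_8$ we have $|D^su|\le4$ on $B_5\times B_5$. In this range $\xi$ is a Lipschitz function of $\chi(\xi)$, and Proposition \ref{second} yields
$$
\int_{B_1}\int_{B_4}\frac{|Du(x+z)-Du(x)|^2}{|z|^{n+2s}}\dd x\dd z\le c\,\FF(u,B_7)<\infty .
$$
Hence $Du\in W^{s,2}_\loc(\Omega\setminus\Sigma,\R^{N\times n})$.
\end{proof}

\end{document}
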